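\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\nd}{n_\delta}

\begin{document}
\title{Chaotic fields out of equilibrium are powers of one Lyapunov field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observable carried by a chaotic map and viewed at finite resolution develops a striated pattern while it relaxes. It has been argued that this pattern is common to all observables, provided that the second eigenvalue of the transport operator is real, is separated from the third, and has a smooth eigenfunction. I prove a form of this universality that needs none of these conditions, for every smooth area-preserving Anosov map of the torus, with or without weak noise. The magnitude of a relaxing field follows the macroscopic decay curve of its observable, with a local delay that is the same for all observables. The delay is an affine function of the finite-time Lyapunov field, and it also gives the logarithmic profile of every eigenfunction. It fixes the time at which spectral truncations become valid, and the exact regularity of the eigenfunctions. Time-integrated observables, in contrast, keep distinct profiles.
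\end{abstract}

\subsection*{Highlights}
\begin{itemize}
\item Relaxing fields share one logarithmic profile, whether the resonances are real or complex, simple or degenerate.
\item Up to an error that stays bounded in mean square, that profile is the coarse-grained Lyapunov field.
\item At resolution $\delta$ the spectral expansion sets in at time $\log(1/\delta)/\chi$, with $\chi$ the Lyapunov exponent, within a Gaussian window.
\item The hypotheses are verified analytically for the perturbed cat map.
\end{itemize}

\section{Introduction}

Chaos separates nearby trajectories, so that a measurement of finite resolution eventually returns the equilibrium average wherever it is made. The approach to that average is described by the Koopman and Perron--Frobenius operators. For uniformly hyperbolic maps they have discrete eigenvalues, the Ruelle--Pollicott resonances, on suitable spaces of distributions \citep{BKL,GL}. The resonances tell how fast a field relaxes. They do not tell where in phase space it is large or small in the meantime.

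That second question has a long history in fluid mixing, where the persistent patterns are called strange eigenmodes \citep{Pierre,LiuHaller}. Their link to the stretching of fluid elements was explored by \citet{Thiff}, and \citet{Gouillart} argued that regions of weak stretching control them. For perturbed cat maps, the second eigenfunction was found numerically to concentrate near periodic orbits \citep{Scars} and to resemble the field of finite-time Lyapunov exponents \citep{Yoshida}; see also \citet{BolltRoss}. \citet{Lip} then proposed that all observables, local or time-integrated, share a profile fixed by the first two eigenfunctions. His argument is a formal truncation of the spectral expansion. It assumes a double gap, smooth eigenfunctions and a real second eigenvalue, and the proposed universality breaks down for a complex pair \citep{LipTherm}. Such pairs do occur for area-preserving Anosov maps \citep{SBJ}.

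On the rigorous side, the expansion at a fixed resolution and for long times follows from \citet{GL}. For Anosov flows, resonant states are known to have full support \citep{Weich}, and sufficient conditions on their Sobolev regularity are available \citep{Dyatlov}. Generic properties of resonant states of expanding maps were obtained recently by \citet{Jez26}. To my knowledge, no earlier result determines the size of a relaxing field, or of an eigenfunction, at each place and scale.

The present report does so for area-preserving Anosov maps of the torus, the class of the hyperbolic test model of \citet{Lip}. The central result, Theorem~\ref{main}, shows that the logarithmic profile of a field is observable independent with no condition on the arrangement of the spectrum, and identifies the profile. Theorem~\ref{onset} proves the spectral truncation of \citet{Lip} without smooth eigenfunctions, and finds the sharp time from which it holds. Theorem~\ref{integrated} shows that his claim for integrated observables must be corrected, and leads to an explanation of the observation of \citet{Yoshida}.

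The upper bounds come quite directly from the norms of \citet{GL}. The main new step is a matching lower bound in every cell of the phase space. Its last stage, from a growth estimate to a small-value estimate for analytic functions, follows an idea used for Laplace eigenfunctions by \citet{DF}. Scale-dependent stopping times are a standard tool for self-similar and Weierstrass-type functions \citep{Jaffard,LimaSmania}. The results are stated in Section~\ref{theory}, applied to the perturbed cat map in Section~\ref{cat}, and proved in the appendices.

\section{Time-dependent fields at finite resolution}\label{theory}

\subsection{Mapping coarse-grained observables}

Let $f$ be a $C^\infty$ area-preserving Anosov diffeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Functions on the torus are regarded as periodic, and $|X|$ is the area of a set $X$. Observables are real, $C^\infty$ and of zero mean unless stated otherwise.

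Noise is included from the start. At each step $f$ is replaced by an independent copy of a random area-preserving diffeomorphism $f_\omega$, with $\|f_\omega-f\|_{C^j}\le c_j\sigma$ for every $j$. An example is $f_\omega=f+\sigma\omega$, where $\omega$ has any bounded law. The Koopman operator is $U_\sigma a=\E[a\circ f_\omega]$, and $U=U_0$ is the deterministic one.

Without noise, the pair $(a\circ f^t,b\circ f^t)$ has the same joint distribution as $(a,b)$ at all times. Two fields can therefore come to resemble each other only after averaging, which in the simulations of \citet{Lip} is done over the cells of a mesh. I use a Gaussian cell and define the field of $a$ as
\begin{equation}
\hat a^t=G_\delta*U_\sigma^ta,\qquad
G_\delta(x)=\frac{e^{-|x|^2/2\delta^2}}{2\pi\delta^2},\qquad 0\le\sigma\le\delta .
\end{equation}
Throughout, $\delta$ is sufficiently small and $L=\log(1/\delta)$. Constants may depend on $f$, the $c_j$ and the observables, but never on $x,t,\delta,\sigma$. The sign $\asymp$ means that a ratio lies between two positive constants.

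Two quantities will describe the field. The first depends on the observable but not on position. It is the macroscopic amplitude
\begin{equation}
D_a(k)=\|U_\sigma^ka\|_*,\qquad \|h\|_*=\|G_1*h\|_{L^2(\mathbb T^2)} .
\end{equation}
Let $\gamma_a=-\limsup_k k^{-1}\log D_a(k)$, evaluated at $\sigma=0$. I call $a$ \emph{resonant} if $\gamma_a<\infty$, that is, if it excites at least one resonance. Suppose that $f$ has a resonance other than $1$, and let $e^{-\gamma_1}$ be the largest modulus of such a resonance. Then $\gamma_a=\gamma_1$ for all $a$ outside a proper closed subspace, so resonant observables are generic.

The second quantity depends on position but not on the observable. Let $J(x)$ be the expansion factor along the unstable direction, and $J_n(x)=\prod_{k<n}J(f^kx)$. The \emph{local delay}
\begin{equation}
\nd(x)=\min\{n\ge0:\ \delta J_n(x)\ge1\}
\end{equation}
is the time needed to stretch the cell at $x$ to unit length.

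Write $S_na=\sum_{k<n}a\circ f^k$, let $\chi=\int\log J$ be the Lyapunov exponent, and let $\varsigma^2=\lim n^{-1}\mathrm{Var}(S_n\log J)$. One has $\varsigma>0$ unless every periodic orbit has exponent $\chi$ \citep{PP}. In that exceptional case $\nd=L/\chi+O(1)$ is flat.

\subsection{One profile for every spectrum}

A field of zero mean has nodal lines, so it cannot be bounded below everywhere. For $v>0$, I write $|u|\approx v$ on a set $X$ if there are constants $C,\alpha>0$ such that
\begin{equation}\label{approx}
|u|\le Cv\ \text{ on }X,\qquad
\big|\{x\in X\cap B:\ |u(x)|\le\eta v(x)\}\big|\le C\eta^\alpha|B|
\end{equation}
for every $\eta\in(0,1)$ and \emph{every} disc $B$ of radius at least $\delta$. In particular, $\log|u|-\log v$ is then bounded in $L^q(X)$ for each finite $q$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every resonant observable $a$ and every $t\ge0$,
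\begin{equation}\label{delay}
|\hat a^t(x)|\approx D_a\big(t-\nd(x)\big)\qquad\text{on }\{x:\nd(x)\le t\}.
\end{equation}
For $\sigma=0$, one has $D_a(k)\asymp(1+k)^{m_a}e^{-\gamma_ak}$ with an integer $m_a\ge0$.
\item[(ii)] Fix $\bar\gamma<\infty$. Let $\varphi$ be an eigenfunction of $U_\sigma$ (in the space of Section~\ref{spaces}) with $\|\varphi\|_*=1$, whose eigenvalue has modulus $e^{-\gamma}$, $\gamma\le\bar\gamma$. Then, with constants depending on $\bar\gamma$ but not on $\varphi$,
\begin{equation}\label{eig}
|G_\delta*\varphi(x)|\approx e^{\gamma\nd(x)}\qquad\text{on }\mathbb T^2 .
\end{equation}
\item[(iii)] If $a$ is H\"older continuous and $t\le\nd(x)$, then
\[
|\hat a^t(x)-a(f^tx)|\le Ce^{-c(\nd(x)-t)} .
\]
\end{enumerate}
\end{theorem}

Until its own delay has elapsed, a cell follows a single trajectory. Afterwards it decays at the macroscopic rate. Without noise or Jordan blocks, Eq.~(\ref{delay}) reads
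\[
\log|\hat a^t(x)|=-\gamma_at+\gamma_a\nd(x)+O(1),
\]
with the error understood as in Eq.~(\ref{approx}). The observable enters only through the number $\gamma_a$. The dominant resonances may be complex, repeated, or defective, and two observables need not excite the same ones.

\subsection{Onset of the spectral expansion}

Let $a$ be resonant, and choose $\rho\in(0,e^{-\gamma_a})$ that is not the modulus of a resonance. Let $\Pi_\sigma$ be the spectral projector of $U_\sigma$ for $|z|>\rho$. The truncated expansion of the field is $\tilde a^t=G_\delta*U_\sigma^t\Pi_\sigma a$.

\begin{theorem}\label{onset}
Suppose $\varsigma>0$. Let $\delta\to0$, with
\begin{equation}\label{window}
t=\frac L\chi+\tau\,\frac{\varsigma\sqrt L}{\chi^{3/2}}+o(\sqrt L),\qquad\tau\in\mathbb R .
\end{equation}
Then for every $\varepsilon>0$,
\[
\big|\{x\in\mathbb T^2:\ |\hat a^t(x)-\tilde a^t(x)|\le\varepsilon|\hat a^t(x)|\}\big|\longrightarrow\Phi(\tau),
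\]
where $\Phi$ is the standard normal distribution function. The area tends to $1$ if $(t-L/\chi)/\sqrt L\to+\infty$, and to $0$ if this ratio tends to $-\infty$.
\end{theorem}

If a single simple resonance has modulus $e^{-\gamma_1}$ and $a$ excites it, one can take $\tilde a^t=c_a\lambda_1^t\,G_\delta*\varphi_1$. This is the observable-independent profile of \citet{Lip}. Its onset is set by the resolution and the stretching statistics, rather than by the spectral gaps. Keeping any fixed number of further terms does not change the limit $\Phi(\tau)$.

\subsection{Integrated observables and the Lyapunov field}

The integrated field of $a$ is $\hat A^t=\sum_{k<t}\hat a^k$, and $\hat B^t$ is that of $b$.

\begin{theorem}\label{integrated}
For H\"older continuous $a$ of zero mean, and for all $x$ and $t$,
\begin{equation}\label{stopped}
\hat A^t(x)=S_{\min(t,\nd(x))}\,a(x)+O(1).
\end{equation}
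If $t\ge\max\nd$ and $x$ is uniformly distributed, then $(\hat A^t,\hat B^t)/\sqrt{L/\chi}$ converges in law, as $\delta\to0$, to a centered Gaussian with the Green--Kubo covariance $\Sigma_{ab}=\sum_{k\in\mathbb Z}\int a\cdot b\circ f^k$.
\end{theorem}

The covariance matrix is singular only if a nontrivial combination of $a$ and $b$ sums to zero on every periodic orbit \citep{PP}. Otherwise the two fields are not asymptotically proportional, even after constants are subtracted. For this class of maps, the extension of observable independence to integrated observables in \citet{Lip} thus fails at high resolution.

One integrated field is special. Let $\Lambda^t=G_\delta*\log\|Df^t\|$, which is $t$ times the coarse-grained finite-time Lyapunov exponent. Its stopped sum in Eq.~(\ref{stopped}) recovers the delay itself.

\begin{corollary}\label{lyap}
For $t\ge\nd(x)$, one has $\Lambda^t(x)=L+\chi\,(t-\nd(x))+O(1)$. Consequently:
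\begin{enumerate}
\item[(i)] For $\sigma=0$ and every resonant $a$,
\begin{equation}
|\hat a^t|\approx(1+t-\nd)^{m_a}\,\big(\delta e^{\Lambda^t}\big)^{-\gamma_a/\chi}\qquad\text{on }\{\nd\le t\}.
\end{equation}
\item[(ii)] For $t\ge\max\nd$, every eigenfunction in Theorem~\ref{main}(ii) satisfies
\[
|G_\delta*\varphi|\approx e^{\gamma t}\big(\delta e^{\Lambda^t}\big)^{-\gamma/\chi}.
\]
\item[(iii)] Let $\sigma=0$, $\varsigma>0$ and $t\ge2\max\nd$. For any two resonant observables, the correlation coefficient over the torus of $\log|\hat a^t|$ and $\log|\hat b^t|$ is $1-O(1/L)$. That of $\log|\hat a^t|$ and $\Lambda^t$ is $-1+O(1/L)$.
\end{enumerate}
\end{corollary}

Part (ii) gives a precise form to the resemblance reported by \citet{Yoshida}. It holds for every eigenfunction, not only the second.

\subsection{Moments of the eigenfunctions}

Let $P$ denote the topological pressure of $f$.

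\begin{corollary}\label{moments}
Let $\varphi$ be an eigenfunction of $U$ whose eigenvalue has modulus $e^{-\gamma}\in(0,1)$. For $1\le q<\infty$,
\begin{equation}
\|G_\delta*\varphi\|_{L^q}\asymp\delta^{-s_q},\qquad\text{where}\quad
P\big(-(1+qs_q)\log J\big)=-q\gamma .
\end{equation}
\end{corollary}

By the heat-kernel characterization of Besov spaces, $\varphi\in B^{-s}_{q,\infty}$ exactly when $s\ge s_q$. Since $s_1>0$, these eigenfunctions are never functions or measures, and the exponents $s_q$ give their exact roughness.

\subsection{Noise and backward fields}

Theorems~\ref{main}--\ref{integrated} hold uniformly for $0\le\sigma\le\delta$, with the delay of the noiseless map. The correlation statement also persists for generic observables.

\begin{corollary}\label{noisy}
Let $\varsigma>0$, $\gamma_a=\gamma_b=\gamma_1<\infty$ and $t\ge\max\nd$. As $\delta\to0$, the two correlation coefficients of Corollary~\ref{lyap}(iii) tend to $1$ and $-1$, uniformly in $\sigma\le\delta$.
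\end{corollary}

The Perron--Frobenius operator is $h\mapsto\E[h\circ f_\omega^{-1}]$, and the assumptions are invariant under inversion. Every result therefore holds for backward fields and Perron--Frobenius eigenfunctions, with the delay of $f^{-1}$.

\section{Validation: the perturbed cat map}\label{cat}

The hyperbolic model simulated by \citet{Lip}, at $\epsilon=0.1$, is
\[
f(x_1,x_2)=\big(x_1+x_2-\epsilon\sin2\pi(x_1+2x_2),\ x_1+2x_2\big).
\]
The hypotheses can be checked for it without numerical input.

\begin{proposition}
Let $0<\epsilon<1/(2\pi)$ and $\chi_0=\operatorname{arccosh}(3/2-\pi\epsilon)$. Then $f$ is Anosov, $\varsigma>0$, $\chi>\chi_0$, and $f$ has a resonance other than $1$. Moreover $\nd\le L/\chi_0+O(1)$, with equality on the local stable manifold of the origin.
\end{proposition}

\begin{proof}
In the coordinates $u=x_2$, $v=x_1+2x_2$, the map is
\[
(u,v)\mapsto(v,\ 3v-u-\epsilon\sin2\pi v).
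\]
Its derivative sends $(du,dv)$ to $(dv,Q\,dv-du)$, where $Q=3-2\pi\epsilon\cos2\pi v\ge Q_0=3-2\pi\epsilon>2$. The cone $|dv|\ge|du|$ is mapped strictly into itself and expanded, in the maximum norm, by at least $Q_0-1>1$. The inverse has the same form with $u,v$ exchanged. Hence $f$ is Anosov.

The slope $\zeta=dv/du$ evolves by $\zeta\mapsto Q-1/\zeta$. Since $e^{\chi_0}+e^{-\chi_0}=Q_0$, the range $\zeta\ge e^{\chi_0}$ is invariant and contains the unstable slope $\zeta^u$. Along the unstable direction $du$ is multiplied by $\zeta^u$, so $J_n\asymp\prod_{k<n}\zeta^u\circ f^k\ge e^{n\chi_0}$. At the origin $\zeta^u=e^{\chi_0}$, and so $J_n\asymp e^{n\chi_0}$ on its local stable manifold. This proves the claims on $\nd$. Almost everywhere $Q>Q_0$, and hence $\zeta^u>e^{\chi_0}$. Thus $\chi$ exceeds the exponent $\chi_0$ of the fixed point, and $\varsigma>0$.

For the resonance I use a trace argument, as in \citet{Adam}. The dynamical determinant
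\[
d(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{f^nx=x}\frac1{|\det(I-Df^n(x))|}\Big)
\]
is entire, and its zeros are the inverse resonances, with multiplicity. For analytic $f$ it has order zero \citep[Theorems 2 and 4]{Jez22}. If $1$ were the only resonance, Hadamard's theorem would give $d(z)=1-z$, and the inner sum would equal $1$ for $n=1$. But a fixed point has $u=v$ and $v-\epsilon\sin2\pi v=0$ modulo $1$, so the origin is the only one. The sum is $1/(Q_0-2)=1/(1-2\pi\epsilon)\ne1$.
\end{proof}

All the results of Section~\ref{theory} thus apply to this map, for an open and dense set of observables. They also account for scars of the kind seen by \citet{Scars}. By Eq.~(\ref{eig}) and the ergodic theorem, a coarse-grained eigenfunction has size $\delta^{-\gamma/\chi+o(1)}$ on most of the torus. Its maximum is of the larger order $\delta^{-\gamma/\chi_0}$. That order is reached within a distance $\delta$ of every point of the local stable manifold of the origin.

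\section{Discussion}

Observable independence has two levels. The finer one is proportionality of fields. It rests on a single dominant resonance, and it sets in at the time given by Eq.~(\ref{window}). The coarser one concerns the logarithm of the magnitude. It holds for every arrangement of the spectrum, because it comes from the unequal times that cells take to reach macroscopic size. For the same reason eigenfunctions and local observables all resemble the Lyapunov field, whereas a general integrated observable does not.

The treatment has limits. Theorem~\ref{main} controls magnitudes and not signs, and its constants are not explicit. It is silent on observables that decay faster than every exponential, which for the linear cat map means all smooth ones. The small-value estimate uses the analyticity of the Gaussian cell, and the noise is bounded and no larger than the resolution. Open, dissipative and non-hyperbolic systems, including the H\'enon example of \citet{Lip}, are not covered.

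\appendix
\section{Appendix: Proof of the delay law}

\subsection{Function spaces}\label{spaces}

Fix $\rho_0\in(0,1)$, smaller than all the moduli $\rho$, $e^{-\gamma_a}$, $e^{-\bar\gamma}$ under consideration. Since $f$ preserves area, $U$ is the transfer operator of $f^{-1}$. Let $(\B,\|\cdot\|)$ and $(\B',\|\cdot\|')$ be the complexified spaces $\B^{p,p}$ and $\B^{p-1,p+1}$ of \citet{GL} for $f^{-1}$. Here $p$ is large in terms of $\rho_0$, and I put $r=2p+1$. The following facts are quoted from that paper. They hold uniformly for small $\sigma$.

\begin{enumerate}
\item[(F1)] There are continuous injections $C^r\subset\B\subset\B'\subset\mathcal D'$, and the middle one is compact. Smooth functions are dense in $\B$, and $\|bh\|\le C\|b\|_{C^r}\|h\|$ (Lemmas 2.1 and 3.2, Proposition 4.1).

\item[(F2)] The norm bounds integrals against test functions on admissible curves, which follow a strictly invariant unstable cone field (Section 3). The bound on the derivatives of these curves may be chosen large, and their length small. By a partition of unity this gives the following, for any $K_0$ fixed in advance. If $\Gamma:[-3,3]\to\mathbb T^2$ is tangent to the cones, $\|\Gamma\|_{C^{r+1}}\le K_0$ and $|\Gamma'|\ge1/K_0$, then for $\psi$ supported in $[-2,2]$,
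\[
\Big|\int h(\Gamma(s))\psi(s)\,ds\Big|\le C\|h\|\,\|\psi\|_{C^r}.
\]

\item[(F3)] The operators $h\mapsto h\circ f_\omega$ are uniformly bounded on $\B$, and $\|U_\sigma^kh\|\le C\rho_0^k\|h\|+C_k\|h\|'$ (Lemma 2.2 and Section 7).

\item[(F4)] In $|z|\ge\rho_0$ the spectrum of $U$ consists of finitely many eigenvalues of finite multiplicity, the resonances. The eigenvalue $1$ is simple, and all others have smaller modulus. On closed subsets of $|z|\ge\rho_0$ free of resonances, the resolvents of $U_\sigma$ are uniformly bounded. For a circle $|z|=\rho$ free of resonances, the projector $\Pi_\sigma$ on its exterior has constant rank and tends to $\Pi_0$ in norm from $\B$ to $\B'$. Moreover $\|U_\sigma^k(1-\Pi_\sigma)\|\le C\rho^k$ (Theorems 2.3 and 2.7, and \citealp{KL}).
\end{enumerate}

The operator $U_\sigma$ preserves constants and integrals. So (F4) gives, for any fixed $\theta$ with $\max(\rho_0,e^{-\gamma_1})<\theta<1$,
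\begin{equation}\label{gap}
\|U_\sigma^kh\|\le C\theta^k\|h\|\qquad\text{if }\int h=0 .
\end{equation}
Here $e^{-\gamma_1}=0$ if $1$ is the only resonance.

\subsection{Stretching of a cell}

Hyperbolicity gives $C^{-1}\kappa^k\le J_k\le C^k$ for some $\kappa>1$, and $\|Df^k\|\asymp J_k$. Fix $x$, and put $n=\nd(x)$ and $l_k=\delta J_k(x)$. Then $l_n\asymp1$, and for $k\le n$,
\begin{equation}\label{sums}
l_k\le C\kappa^{k-n},\qquad\sum_{i\le k}l_i\le Cl_k,\qquad\sum_{i\le k}l_i^{-1}\le C/\delta .
\end{equation}
Working with lifts to the plane, let
\[
\Gamma_k(\xi)=f_{\omega_k}\circ\dots\circ f_{\omega_1}(x+\delta\xi),
\]
and let $\Gamma_k^0$ be the same map without noise. Write $\partial_u$ for the derivative in $\xi$ along the unit unstable vector at $x$.

\begin{lemma}\label{cell}
There is $\delta_0>0$ such that, for $\sigma\le\delta\le\delta_0$, $k\le n$, $|\xi|\le4$, $j\ge1$, and every realization of the noise,
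\[
|\Gamma_k-f^kx|\le Cl_k,\qquad\|D^j\Gamma_k\|\le C_jl_k,\qquad|\Gamma_k-\Gamma_k^0|\le Cl_k\,\sigma/\delta .
\]
Furthermore, $\partial_u\Gamma_k$ lies in the unstable cone and has length at least $l_k/C$.
\end{lemma}

\begin{proof}
The deviation $e_k=\Gamma_k-f^kx$ satisfies $e_{k+1}=Df(f^kx)e_k+O(|e_k|^2+\sigma)$, and $\|Df^{k-i}(f^ix)\|\le Cl_k/l_i$. By variation of constants and Eq.~(\ref{sums}), $y_k=|e_k|/l_k$ obeys
\[
y_k\le C_0+C\sum_{i<k}l_iy_i^2 .
\]
Induction gives $y_k\le2C_0$ as long as $l_k$ is below a small constant. By Eq.~(\ref{sums}) this leaves out a bounded number of final steps, for which the Lipschitz bound on $f$ suffices. The first estimate follows.

Next, let $A_i$ be any matrices with $\|A_i-Df(f^ix)\|\le Cl_i$. Since $\sum_{i\le n}l_i\le C$, variation of constants and the discrete Gronwall inequality give
\begin{equation}\label{prod}
\|A_{k-1}\cdots A_i\|\le Cl_k/l_i .
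\end{equation}
This applies to $A_i=Df_{\omega_{i+1}}(\Gamma_i)$, because $\sigma\le Cl_i$, and it yields $\|D\Gamma_k\|\le Cl_k$. For $j\ge2$, the chain rule and induction on $j$ give $D^j\Gamma_{k+1}=A_kD^j\Gamma_k+O(l_k^2)$, with $D^j\Gamma_0=0$. Hence $\|D^j\Gamma_k\|\le C_jl_k\sum_{i<k}l_i\le C_jl_k$.

The difference $\Gamma_k-\Gamma_k^0$ starts at zero and obeys a linear recursion with forcing $O(\sigma)$. Its matrices are the averages of $Df$ between the two points, so Eq.~(\ref{prod}) applies. The difference is at most $C\sigma l_k\sum_i l_i^{-1}\le Cl_k\sigma/\delta$.

Finally, $\partial_u\Gamma_0$ lies in the cone when $\delta_0$ is small, and strict invariance keeps its images there. Variation of constants shows that $\partial_u\Gamma_k$ differs by $O(l_k^2)$ from $Df^k(x)\partial_u\Gamma_0$, which has length $l_k$. Its length is thus at least $l_k/2$ except in a bounded number of final steps, each of which costs a bounded factor.
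\end{proof}

Take $\sigma=0$ and $|y-x|\le\delta$. The lemma gives $\delta J_n(y)\asymp1$, so $\nd(y)=n+O(1)$. Chaining such steps,
\begin{equation}\label{slow}
|\nd(y)-\nd(x)|\le C(1+|y-x|/\delta)\qquad\text{for all }x,y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
For any $\xi$, put $\delta'=(1+|\xi|)\delta$. The distance on the torus between $\Gamma_t(\xi)$ and $f^tx$ is at most $C\delta'J_t(x)$. Indeed, if $\delta'\le\delta_0$ and $t\le n_{\delta'}(x)$, this is Lemma~\ref{cell} at scale $\delta'$. Otherwise $\delta'J_t(x)$ is bounded below and the bound is trivial. Averaging over $\xi$ and the noise gives $|\hat a^t(x)-a(f^tx)|\le Cl_t^\nu$, where $\nu$ is the H\"older exponent. Now use Eq.~(\ref{sums}).
\end{proof}

\subsection{Upper bounds}

Let $\psi$ be supported in $|\xi|\le2$, and keep $n=\nd(x)$. By Lemma~\ref{cell}, $\Gamma_n$ maps segments in the unstable direction at $x$ to curves of the kind in (F2). The constant $K_0$ depends only on $f$, $r$ and the $c_j$, and the spaces are chosen for this $K_0$. Fubini's theorem, followed by an average over the noise, gives
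\begin{align}
\Big|\int h(\Gamma_n(\xi))\psi(\xi)\,d\xi\Big|&\le C\|h\|\,\|\psi\|_{C^r},\label{path}\\
\Big|\int (U_\sigma^nh)(x+\delta\xi)\psi(\xi)\,d\xi\Big|&\le C\|h\|\,\|\psi\|_{C^r}.\label{mean}
\end{align}
These hold first for smooth $h$, and then on $\B$ by density.

Let $d:\mathbb Z\to(0,\infty)$ have consecutive ratios in $[1/K,K]$. Say that a distribution $H$ is \emph{dominated by} $d$ if, for all $y$ and all $\psi$ as above,
\[
\Big|\int H(y+\delta\xi)\psi(\xi)\,d\xi\Big|\le d(\nd(y))\,\|\psi\|_{C^r}.
\]

\begin{lemma}\label{dom}
Suppose that $H$ is dominated by $d$. Fix $x$, and let $T(\xi)=H(x+\delta\xi)/d(\nd(x))$. Then
\begin{equation}\label{growth}
|\langle T,\psi\rangle|\le Ce^{C|j|}\|\psi\|_{C^r}\qquad\text{for $\psi$ supported in }|\xi-j|\le2,\ j\in\mathbb Z^2 .
\end{equation}
The function $F=G_1*T$ extends to an entire function on $\mathbb C^2$, bounded by $C_R$ on $|z|\le R$. In particular $|G_\delta*H(x)|\le Cd(\nd(x))$. The constants depend on $H$ and $d$ only through $K$.
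\end{lemma}

\begin{proof}
Equation~(\ref{growth}) is the hypothesis at $y=x+\delta j$, combined with Eq.~(\ref{slow}). Split $\xi\mapsto G_1(z-\xi)$ by a lattice partition of unity. For complex $|z|\le R$, the $j$th piece has $C^r$ norm at most $C_Re^{-|j|^2/4}$. The resulting series for $F$ converges uniformly there. Lastly, $F(\xi)=G_\delta*H(x+\delta\xi)/d(\nd(x))$ for real $\xi$.
\end{proof}

\subsection{The macroscopic amplitude}

Say that $a\in\B\setminus\{0\}$ is \emph{$K$-regular} if
\begin{equation}\label{regular}
\|U_\sigma^ka\|\le KD_a(k),\qquad K^{-1}\le D_a(k+1)/D_a(k)\le K\qquad(k\ge0).
\end{equation}
Choose $\rho_0<\rho<\rho'<1$ with no resonance in $\rho\le|z|\le\rho'$. Let $E_\sigma$ be the range of $\Pi_\sigma$, on which $U_\sigma$ is invertible.

\begin{lemma}\label{amp}
For $w\in E_\sigma$ and $k\ge0$,
\begin{equation}\label{inverse}
\|U_\sigma^kw\|\ge c\rho'^k\|w\|,\qquad\|w\|\asymp\|w\|_* .
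\end{equation}
If $a$ is an observable with $e^{-\gamma_a}>\rho'$, and $w_k=U_\sigma^k\Pi_\sigma a$, then $\|w_0\|\asymp1$ and
\begin{equation}\label{compare}
\|U_\sigma^ka\|\asymp D_a(k)\asymp\|w_k\|\qquad(k\ge0).
\end{equation}
Hence $a$, and all nonzero elements of $E_\sigma$, are $K$-regular with $K$ independent of $\sigma$.
\end{lemma}

\begin{proof}
Write $U_\sigma^{-k}\Pi_\sigma$ as the Cauchy integral of $z^{-k}(z-U_\sigma)^{-1}$ over the boundary of $\rho'<|z|<2$. By (F4) its norm is at most $C\rho'^{-k}$, which is the first estimate. Together with (F3) it gives
\[
c\rho'^k\|w\|\le C\rho_0^k\|w\|+C_k\|w\|',
\]
and one large $k$ yields $\|w\|\le C\|w\|'$. Now $\|\cdot\|_*$ is a continuous norm on $\B'$, and $\B\subset\B'$ is compact. Ehrling's inequality $\|w\|'\le\varepsilon\|w\|+C_\varepsilon\|w\|_*$ then gives the second estimate.

We have $\Pi_0a\ne0$, since otherwise $D_a(k)\le C\rho^k$ at $\sigma=0$. By (F4), $\|w_0\|\asymp1$ for small $\sigma$. Thus $\|w_k\|\ge c\rho'^k$, while $\|U_\sigma^ka-w_k\|\le C\rho^k$. This proves Eq.~(\ref{compare}) for $k$ larger than some fixed $k_0$. For $k\le k_0$ all three quantities are of order one, because $U_\sigma^ka\to U^ka\ne0$ uniformly as $\sigma\to0$. Regularity follows, since $\|U_\sigma w\|\asymp\|w\|$ on $E_\sigma$.
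\end{proof}

For $\sigma=0$, the Jordan form of $U$ on $E_0$ gives $\|w_k\|\asymp(1+k)^{m_a}e^{-\gamma_ak}$. This is the last assertion of Theorem~\ref{main}(i).

\subsection{The lower bound}

\begin{proposition}\label{key}
Let $a\in\B$ be $K$-regular. Suppose that either $t\ge\max\nd$ or $\|a\|_\infty\le KD_a(0)$. Then Eq.~(\ref{delay}) holds. Its constants, and the required smallness of $\delta$, depend on $a$ only through $K$.
\end{proposition}

\begin{proof}
Write $D=D_a$, and set $D(k)=D(0)$ for $k<0$. Let $H=U_\sigma^ta$.

\emph{Step 1: upper bound.} Where $\nd(y)\le t$, apply Eq.~(\ref{mean}) to $h=U_\sigma^{t-\nd(y)}a$. Elsewhere use $\|H\|_\infty\le\|a\|_\infty$. This shows that $H$ is dominated by $d(n)=CD(t-n)$, and Lemma~\ref{dom} gives the first inequality in Eq.~(\ref{approx}). From now on fix $x$ with $n=\nd(x)\le t$, and let $T$ and $F$ be as in that lemma.

\emph{Step 2: a test function that detects the field.} Take an integer $m$ and then a radius $R$, both large and both fixed below in terms of $K$. Put $\delta'=R\delta$, which is at most $\delta_0$ for small $\delta$. Let $n'=n_{\delta'}(x)$ and $N=n'+m$. Since $c\log R-C\le n-n'\le C(1+\log R)$, for large $R$ we have $N\le n\le t$. Let
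\[
h=U_\sigma^{t-N}a,\qquad b=G_1*G_1*\bar h/\|h\|_* .
\]
Then $\int hb=\|h\|_*=D(t-N)$, $\|h\|\le K\|h\|_*$, and $\|b\|_{C^j}\le C_j$ for all $j$.

In this step $\Gamma_k$ and $\Gamma_k^0$ refer to the scale $\delta'$. Fix a smooth $\beta$ supported in the unit disc with $\int\beta=1$, and put $\psi=\beta\cdot b\circ\Gamma_N^0$. By Lemma~\ref{cell} and $m$ further steps of the map, $\|\psi\|_{C^{r+1}}\le C_m$. Since $H(x+\delta'\xi)=\E\,h(\Gamma_N(\xi))$,
\begin{equation}\label{split}
\int H(x+\delta'\xi)\psi\,d\xi
=\int U_\sigma^N(hb)(x+\delta'\xi)\beta\,d\xi+\E\int h(\Gamma_N)\psi_\omega\,d\xi ,
\end{equation}
where $\psi_\omega=\beta\cdot(b\circ\Gamma_N^0-b\circ\Gamma_N)$.

For the first term, write
\[
U_\sigma^N(hb)=\|h\|_*+U_\sigma^{n'}U_\sigma^m\big(hb-\|h\|_*\big).
\]
By Eqs.~(\ref{gap}) and~(\ref{mean}) and (F1), that term equals $\|h\|_*\,(1+O(K\theta^m))$. The implied constant is independent of $R$. Fix $m$ so that the error is at most $\|h\|_*/4$.

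For the second term, Lemma~\ref{cell} and $\sigma/\delta'\le1/R$ give $\|\psi_\omega\|_{C^0}\le C_m/R$ and $\|\psi_\omega\|_{C^{r+1}}\le C_m$. By interpolation, $\|\psi_\omega\|_{C^r}\le C_mR^{-1/(r+1)}$. Apply Eq.~(\ref{path}) to $h\circ f_{\omega_N}\circ\dots\circ f_{\omega_{n'+1}}$, whose norm is at most $C_m\|h\|$ by (F3). The second term is then at most $C_mKR^{-1/(r+1)}\|h\|_*$. Fix $R$ so that this too is at most $\|h\|_*/4$.

The left side of Eq.~(\ref{split}) therefore has modulus at least $D(t-N)/2$. This is at least $cD(t-n)$, by Eq.~(\ref{regular}) and because $n-N$ is bounded. With $\psi_*=R^{-2}\psi(\cdot/R)$, we have shown
\begin{equation}\label{detect}
|\langle T,\psi_*\rangle|\ge c,\qquad\|\psi_*\|_{C^{r+1}}\le C,\qquad\operatorname{supp}\psi_*\subset\{|\xi|\le R\}.
\end{equation}

\emph{Step 3: the Gaussian cell detects it too.} I claim that Eqs.~(\ref{growth}) and~(\ref{detect}) imply
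\[
\max_{\xi\in\mathbb R^2,\ |\xi|\le1}|F(\xi)|\ge c' ,
\]
where $c'>0$ depends only on the constants in those equations. Otherwise there are pairs $(T_i,\psi_i)$ satisfying both, for which the maximum tends to zero. By Eq.~(\ref{growth}) and the Arzel\`a--Ascoli theorem, along a subsequence $T_i\to T_\infty$ weakly and $\psi_i\to\psi_\infty$ in $C^r$. Then $|\langle T_\infty,\psi_\infty\rangle|\ge c$, so $T_\infty\ne0$.

By Eq.~(\ref{growth}) again, $G_1*T_i\to G_1*T_\infty$ pointwise. The entire function $G_1*T_\infty$ thus vanishes on the real unit disc, and hence identically. But
\[
G_1*T_\infty(z)=\frac{e^{-z\cdot z/2}}{2\pi}\,\big\langle e^{-|\xi|^2/2}T_\infty,\ e^{z\cdot\xi}\big\rangle .
\]
For imaginary $z$ the bracket is the Fourier transform of the tempered distribution $e^{-|\xi|^2/2}T_\infty$. So $T_\infty=0$, a contradiction.

\emph{Step 4: small values are rare.} Choose a real $\xi_0$ with $|\xi_0|\le1$ and $|F(\xi_0)|\ge c'$. For a real unit vector $e$, let $g(s)=F(\xi_0+se)$, which is bounded by a constant on the complex disc $|s|\le8$. By Jensen's formula, $g$ has at most $N_0$ zeros $s_i$ in $|s|\le4$, for a constant $N_0\ge1$.

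Write $g=g_1\prod_i(s-s_i)$. By the maximum principle $|g_1|\le C$ on $|s|\le8$, and also $|g_1(0)|\ge c'4^{-N_0}$. Harnack's inequality for the nonnegative harmonic function $\log(C/|g_1|)$ on $|s|<4$ gives $|g_1|\ge c$ on $|s|\le2$. Hence the real $s\in[-2,2]$ with $|g(s)|\le\eta$ form a set of length at most $C\eta^{1/N_0}$. Integrating in polar coordinates about $\xi_0$,
\[
\big|\{|\xi|\le1:\ |F(\xi)|\le\eta\}\big|\le C\eta^{1/N_0}.
\]
On the disc $|y-x|\le\delta$ we have $D(t-\nd(y))\asymp D(t-n)$, by Eqs.~(\ref{slow}) and~(\ref{regular}). The second inequality in Eq.~(\ref{approx}) therefore holds on this disc, with $\alpha=1/N_0$.

For a general disc $B$, take a maximal $\delta$-separated subset of $B\cap\{\nd\le t\}$. It has at most $C|B|/\delta^2$ points, and the $\delta$-discs about them cover that set. Summing over these discs completes the proof.
\end{proof}

Theorem~\ref{main}(i) follows from Lemma~\ref{amp} and Proposition~\ref{key}. Now let $w\in E_\sigma\setminus\{0\}$ and $t\in\mathbb Z$. Apply the proposition to $U_\sigma^{-M}w$ at time $t+M\ge\max\nd$. Its constants do not depend on $M$ or $w$, so
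\begin{equation}\label{finite}
|G_\delta*U_\sigma^tw|\approx\|U_\sigma^{t-\nd}w\|_*\qquad\text{on }\mathbb T^2 .
\end{equation}
Taking $\rho'<e^{-\bar\gamma}$, $w=\varphi$ and $t=0$ proves Theorem~\ref{main}(ii). \qed

\section{Appendix: Timescales, sums and moments}

I use three classical facts on H\"older functions over an Anosov map: the Gibbs property of equilibrium states and the central limit theorem \citep{Bowen,PP}, and the vector-valued invariance principle \citep{MN}.

Since $J_k\le CJ_t$ for $k\le t$,
\[
\{S_t\log J\ge L\}\subset\{\nd\le t\}\subset\{S_t\log J\ge L-C\}.
\]
The ergodic theorem gives $\nd/L\to1/\chi$ in measure. If $\varsigma>0$, the central limit theorem gives, along Eq.~(\ref{window}),
\begin{equation}\label{clt}
|\{\nd\le t\}|\longrightarrow\Phi(\tau).
\end{equation}
Thus $(\nd-L/\chi)/\sqrt L$ has a nondegenerate limit law, and $\mathrm{Var}(\nd)\ge cL$.

\begin{proof}[Proof of Theorem~\ref{onset}]
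Choose $\rho'$ slightly larger than $\rho$, and define $w_k$ as in Lemma~\ref{amp} for all $k\in\mathbb Z$. The remainder $H=U_\sigma^t(1-\Pi_\sigma)a$ is dominated by $d(n)=C\rho^{t-n}$. Where $n=\nd(y)\le t$, this follows from (F4) and Eq.~(\ref{mean}). Where $n>t$, write $H=U_\sigma^ta-U_\sigma^nw_{t-n}$. The first term is bounded, and $\|w_{t-n}\|\le C\rho^{t-n}$ by Eq.~(\ref{inverse}), so Eq.~(\ref{mean}) applies again. Lemma~\ref{dom} now gives
\[
|\hat a^t-\tilde a^t|\le C\rho^{t-\nd}.
\]

Fix $\eta>0$ and then a large $M$. Consider first the set $\{t-\nd\ge M\}$. Outside an area $C\eta^\alpha$, Theorem~\ref{main}(i) and Lemma~\ref{amp} give $|\hat a^t|\ge c\eta\rho'^{\,t-\nd}$. The relative error there is at most $C\eta^{-1}(\rho/\rho')^M<\varepsilon$.

Consider next $\{t-\nd\le-M\}$. The $w_k$ have zero mean, so Eq.~(\ref{gap}) gives $\|w_{-k}\|\ge c\theta^{-k}$ for $k\ge0$. Outside an area $C\eta^\alpha$, Eq.~(\ref{finite}) then yields
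\[
|\tilde a^t|\ge c\eta\theta^{-M}>(1+\varepsilon)\|a\|_\infty .
\]
Since $|\hat a^t|\le\|a\|_\infty$, the relative error there exceeds $\varepsilon$.

By Eq.~(\ref{clt}), the areas of the two sets tend to $\Phi(\tau)$ and $1-\Phi(\tau)$. Letting $\eta\to0$ finishes the proof. The cases $\tau=\pm\infty$ are identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrated}]
For smooth $a$ of zero mean, Eqs.~(\ref{gap}) and~(\ref{mean}) show that $U_\sigma^ka$ is dominated by $d(n)=C\|a\|_{C^r}\theta^{\max(k-n,0)}$. If $a$ is only $\nu$-H\"older, approximate it by $G_\varepsilon*a$. For $k\ge n=\nd(x)$, Lemma~\ref{dom} gives
\[
|\hat a^k(x)|\le C\varepsilon^\nu+C\varepsilon^{-r}\theta^{k-n}.
\]
With $\varepsilon=\theta^{(k-n)/(r+\nu)}$, this is summable over $k\ge n$. For $k<n$, the errors in Theorem~\ref{main}(iii) are summable too. This proves Eq.~(\ref{stopped}). Since $\nd/L\to1/\chi$ in measure, the invariance principle gives the limit law of the stopped sums $(S_{\nd}a,S_{\nd}b)$.
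\end{proof}

\begin{proof}[Proof of Corollary~\ref{lyap}]
We have $\log\|Df^t\|=S_t\log J+O(1)$ and $S_{\nd}\log J=L+O(1)$. Equation~(\ref{stopped}), applied with $\sigma=0$ to the H\"older function $\log J-\chi$, gives the formula for $\Lambda^t$. Substitution in Theorem~\ref{main} proves (i) and (ii).

For (iii), $1+t-\nd\asymp t$, so
\[
\log|\hat a^t|=\mathrm{const}+\gamma_a\nd+Z,\qquad\|Z\|_{L^2}\le C .
\]
After means are subtracted, the angle in $L^2$ between this function and $\nd$ is $O(L^{-1/2})$, because $\mathrm{Var}(\nd)\ge cL$. The same holds for $\log|\hat b^t|$ and for $-\Lambda^t$. The correlation coefficients are the cosines of the mutual angles.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moments}]
By Eqs.~(\ref{eig}) and~(\ref{slow}), $\int|G_\delta*\varphi|^q\asymp\int e^{q\gamma\nd}$. The function $s\mapsto P(-(1+qs)\log J)$ vanishes at $s=0$ and decreases continuously and strictly to $-\infty$. So $s_q>0$ exists and is unique.

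Let $\mu$ be the equilibrium state of $-(1+qs_q)\log J$, and fix a Markov partition. A forward cylinder $W$ of length $n$ satisfies
\[
|W|\asymp J_n^{-1},\qquad\mu(W)\asymp e^{q\gamma n}J_n^{-1-qs_q},
\]
with $J_n$ evaluated anywhere on $W$. The shortest cylinders on which $\sup\delta J_n\ge1$ partition the torus, up to sets that are null for both measures. On each of them, bounded distortion gives $J_n\asymp1/\delta$ and $\nd=n+O(1)$. Hence $\int_We^{q\gamma\nd}\asymp\delta^{-qs_q}\mu(W)$. Sum over $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noisy}]
Given a small $\varepsilon>0$, take $e^{-\gamma_1-\varepsilon}<\rho<\rho'<e^{-\gamma_1}$ and $\theta=e^{-\gamma_1+\varepsilon}$. Equations~(\ref{gap}), (\ref{inverse}) and~(\ref{compare}) give, for $j,k\ge0$,
\[
|\log D_a(k+j)-\log D_a(k)+\gamma_1j|\le\varepsilon j+C_\varepsilon .
\]
Compare $\nd(x)$ with the integer nearest to its mean, and use Theorem~\ref{main}(i). This gives $\log|\hat a^t|=\mathrm{const}+\gamma_1\nd+Z$, with
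\[
\|Z\|_{L^2}\le\varepsilon\sqrt{\mathrm{Var}(\nd)}+C_\varepsilon .
\]
The angles in the proof of Corollary~\ref{lyap}(iii) are therefore $O(\varepsilon)$ for small $\delta$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adam(2017)]{Adam} Adam, A., 2017. Generic non-trivial resonances for Anosov diffeomorphisms. Nonlinearity 30, 1146.

\bibitem[Blank et~al.(2002)]{BKL} Blank, M., Keller, G., Liverani, C., 2002. Ruelle--Perron--Frobenius spectrum for Anosov maps. Nonlinearity 15, 1905.

\bibitem[Bollt and Ross(2021)]{BolltRoss} Bollt, E.M., Ross, S.D., 2021. Is the finite-time Lyapunov exponent field a Koopman eigenfunction? Mathematics 9, 2731.

\bibitem[Bowen(1975)]{Bowen} Bowen, R., 1975. Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms. Lecture Notes in Mathematics 470, Springer.

\bibitem[de Lima and Smania(2019)]{LimaSmania} de Lima, A., Smania, D., 2019. Central limit theorem for generalized Weierstrass functions. Stochastics and Dynamics 19, 1950002.

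\bibitem[Donnelly and Fefferman(1988)]{DF} Donnelly, H., Fefferman, C., 1988. Nodal sets of eigenfunctions on Riemannian manifolds. Inventiones Mathematicae 93, 161.

\bibitem[Dyatlov(2021)]{Dyatlov} Dyatlov, S., 2021. Pollicott--Ruelle resolvent and Sobolev regularity. arXiv:2108.06611.

\bibitem[Gou\"ezel and Liverani(2006)]{GL} Gou\"ezel, S., Liverani, C., 2006. Banach spaces adapted to Anosov systems. Ergodic Theory and Dynamical Systems 26, 189.

\bibitem[Gouillart et~al.(2008)]{Gouillart} Gouillart, E., Dauchot, O., Dubrulle, B., Roux, S., Thiffeault, J.-L., 2008. Slow decay of concentration variance due to no-slip walls in chaotic mixing. Physical Review E 78, 026211.

\bibitem[Jaffard(1997)]{Jaffard} Jaffard, S., 1997. Multifractal formalism for functions, part II: self-similar functions. SIAM Journal on Mathematical Analysis 28, 971.

\bibitem[J\'ez\'equel(2022)]{Jez22} J\'ez\'equel, M., 2022. Distribution of Ruelle resonances for real-analytic Anosov diffeomorphisms. arXiv:2212.09881.

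\bibitem[J\'ez\'equel(2026)]{Jez26} J\'ez\'equel, M., 2026. Properties of resonant states for generic smooth expanding maps. arXiv:2607.25686.

\bibitem[Keller and Liverani(1999)]{KL} Keller, G., Liverani, C., 1999. Stability of the spectrum for transfer operators. Annali della Scuola Normale Superiore di Pisa 28, 141.

\bibitem[Lippolis(2024a)]{Lip} Lippolis, D., 2024a. Chaotic fields out of equilibrium are observable independent. arXiv:2402.11976.

\bibitem[Lippolis(2024b)]{LipTherm} Lippolis, D., 2024b. Thermodynamics of chaotic relaxation processes. Physical Review E 110, 024215.

\bibitem[Lippolis et~al.(2021)]{Scars} Lippolis, D., Shudo, A., Yoshida, K., Yoshino, H., 2021. Scarring in classical chaotic dynamics with noise. Physical Review E 103, L050202.

\bibitem[Liu and Haller(2004)]{LiuHaller} Liu, W., Haller, G., 2004. Strange eigenmodes and decay of variance in the mixing of diffusive tracers. Physica D 188, 1.

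\bibitem[Melbourne and Nicol(2009)]{MN} Melbourne, I., Nicol, M., 2009. A vector-valued almost sure invariance principle for hyperbolic dynamical systems. Annals of Probability 37, 478.

\bibitem[Parry and Pollicott(1990)]{PP} Parry, W., Pollicott, M., 1990. Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics. Ast\'erisque 187--188.

\bibitem[Pierrehumbert(1994)]{Pierre} Pierrehumbert, R.T., 1994. Tracer microstructure in the large-eddy dominated regime. Chaos, Solitons and Fractals 4, 1091.

\bibitem[Slipantschuk et~al.(2017)]{SBJ} Slipantschuk, J., Bandtlow, O.F., Just, W., 2017. Complete spectral data for analytic Anosov maps of the torus. Nonlinearity 30, 2667.

\bibitem[Thiffeault(2004)]{Thiff} Thiffeault, J.-L., 2004. The strange eigenmode in Lagrangian coordinates. Chaos 14, 531.

\bibitem[Weich(2017)]{Weich} Weich, T., 2017. On the support of Pollicott--Ruelle resonant states for Anosov flows. Annales Henri Poincar\'e 18, 37.

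\bibitem[Yoshida et~al.(2021)]{Yoshida} Yoshida, K., Yoshino, H., Shudo, A., Lippolis, D., 2021. Eigenfunctions of the Perron--Frobenius operator and the finite-time Lyapunov exponents in uniformly hyperbolic area-preserving maps. Journal of Physics A 54, 285701.

\end{thebibliography}
\end{document}
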